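\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathcal{X}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\port}{{:}}

\begin{document}

\title{Reversible Causal Graph Dynamics by counting: Vertex-preservation and Reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A Causal Graph Dynamics rewrites a bounded-degree graph in discrete time, homogeneously and with a finite speed of propagation. Arrighi, Martiel and Perdrix proved that a bijective one preserves the vertices of all but finitely many graphs, and that its inverse is again a Causal Graph Dynamics. We give a short, self-contained proof of both statements. It rests on the pigeonhole principle and on the fact that consecutive integers are coprime. It also yields an explicit bound on the size of the exceptional graphs.
\end{abstract}

\section{Introduction}

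Cellular Automata (CA) update the cells of a grid in parallel, by means of one local rule. They are exactly the continuous maps on configurations that commute with translations, and compactness then shows that a bijective CA has a CA for its inverse \cite{Hedlund}.

Causal Graph Dynamics (CGD) \cite{AD,AMN} replace the grid with a graph of bounded degree, which the rule may itself modify. Compactness still makes the inverse map continuous, but this no longer suffices. A CGD also specifies where each vertex goes, and since vertices can be merged or created, this correspondence need not have an inverse. Arrighi and Dowek obtained reversibility for graphs with named vertices \cite{AD}. For graphs modulo isomorphism, Arrighi, Martiel and Nesme obtained it under the assumption that vertices are preserved \cite{AMN}. The general theorem, that \emph{every invertible CGD is reversible}, is due to Arrighi, Martiel and Perdrix \cite{AMP,AMPconf}. They derive it from another of their results: an invertible CGD preserves the vertices of every sufficiently large graph. This paper reproves both, in full generality, as Theorems \ref{th:main} and \ref{th:preserv} respectively. The block representation, which \cite{AMP} builds on top of them, is a separate result that we do not revisit.

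The proof in \cite{AMP} goes through the symmetries of graphs. It establishes a structure lemma for symmetric graphs, defines an asymmetric extension, and checks by cases that this extension has no symmetry left. It then shows that the number of symmetry classes of vertices is conserved, by extracting subsequences from a backward orbit and estimating the rate at which a local rule shrinks them. Finally, the inverse is built on small graphs through a consistent choice of class representatives. Later work \cite{ADE} quotes the two theorems, and we know of no proof along different lines.

Three observations make all of these steps unnecessary.
\begin{itemize}
\item[$\bullet$] Within a given graph, vertices merge in groups of equal size, and this size can be read near the origin. A large graph can be cut down to $p$ or to $p+1$ vertices without changing it. It divides both numbers, so nothing merges.
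\item[$\bullet$] Hence the inverse map sends the finite set of graphs with at most $N$ vertices into itself, for every $N\geq p$. It must permute this set, so nothing is created in a large graph either.
\item[$\bullet$] On the finitely many small graphs, the inverse is an iterate of the dynamics, and so comes with a correspondence between vertices already.
\end{itemize}

Several ingredients are borrowed. From \cite{AMP} come the remark that merged vertices are symmetric, the idea of altering a graph far from its origin, and the passage from finite to infinite graphs. Lemma \ref{lem:fibres} applies to fibres an argument given there for symmetry classes. As we recall it, the conference version \cite{AMPconf} already exploits divisibility, by extending a graph to a prime number of vertices. Our treatment of large graphs in Theorem \ref{th:main} spells out the vertex-preserving case of \cite{AMN}. The pigeonhole step is akin to the classical proof, by periodic configurations, that injective CA are surjective \cite{CSC}.

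Sections \ref{sec:graphs} and \ref{sec:cgd} set up the model, which is that of \cite{AMP}. Section \ref{sec:preserv} proves almost-vertex-preservation, and Section \ref{sec:rev} proves reversibility.

\section{Pointed graphs modulo, paths, and disks}\label{sec:graphs}

\noindent {\em Pointed graphs modulo.} Fix finite sets $\pi$ of ports, $\Sigma$ of vertex labels and $\Delta$ of edge labels. Graphs are connected and have at most countably many vertices. Their edges are pairwise disjoint two-element sets $\{u\port a,v\port b\}$, with $u,v$ vertices and $a,b\in\pi$. Vertices and edges are partially labelled in $\Sigma$ and $\Delta$. A \emph{pointed graph modulo} is such a graph with a distinguished vertex, its origin, taken up to the isomorphisms that respect origin, ports and labels. From now on we just say `graph', and write $\X$ for the set of all graphs. We write $u\in X$ for $u\in V(X)$, and $|X|$ for the possibly infinite number of vertices. For each integer $N$, the set $\X_{\leq N}=\{X\in\X : |X|\leq N\}$ is finite.

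\medskip
\noindent {\em Paths and shifts.} A path is recorded as a word over $\pi^2$, where the letter $ab$ means leaving through port $a$ and arriving through port $b$. A port carries at most one edge, so the word together with either endpoint determines the other endpoint. A vertex is designated by any path leading to it from the origin, and the origin by the empty word $\varepsilon$. The \emph{shift} $X_u$ is $X$ with its origin moved to $u$. For $v\in X_u$, we write $u.v$ for the vertex of $X$ reached by following $v$ from $u$. The map $v\mapsto u.v$ is a bijection from $V(X_u)$ to $V(X)$.

\medskip
\noindent {\em Disks.} The \emph{disk} $X^n$ is the subgraph induced by the vertices within distance $n+1$ of the origin, with labels kept only on the vertices within distance $n$ and on the edges between those. We regard $V(X^n)$ as a subset of $V(X)$. When $X^n=Y^n$, the vertices of the two disks are identified through their paths. We need three elementary facts.
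\begin{itemize}
\item[$\bullet$] {\em Compactness.} The sets $\{Y : Y^n=X^n\}$ are a basis for a compact metrizable topology on $\X$ \cite{AMN}. Indeed there are finitely many disks of each radius, so diagonal extraction applies to any sequence.
\item[$\bullet$] {\em Truncation.} If $N$ is an integer with $|X^n|\leq N\leq |X|$, then some graph $Y$ has $|Y|=N$ and $Y^n=X^n$. Indeed, list the vertices of $X$ by nondecreasing distance to the origin. The first $N$ induce a connected subgraph, which contains all of $V(X^n)$.
\item[$\bullet$] {\em Isolation.} If $|X|\leq n$ and $Y^n=X^n$, then $Y=X$. Indeed the common disk has no vertex at distance $n$ from the origin, so both graphs are equal to it.
\end{itemize}

\section{Causal Graph Dynamics and invertibility}\label{sec:cgd}

\begin{definition}[Dynamics]
A \emph{dynamics} $(F,R_\bullet)$ consists of a map $F\colon\X\to\X$ and, for each graph $X$, a map $R_X\colon V(X)\to V(F(X))$. We write $R_X^m$ for the restriction of $R_X$ to the vertices that it sends into $F(X)^m$.
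\end{definition}

\begin{definition}[Causal Graph Dynamics]
A dynamics $(F,R_\bullet)$ is a \emph{CGD} if it has the following three properties.
\begin{itemize}
\item[$\bullet$] {\em Shift-invariance.} For all $X$, $u\in X$ and $v\in X_u$,
$$F(X_u)=F(X)_{R_X(u)}\qquad\text{and}\qquad R_X(u.v)=R_X(u).R_{X_u}(v).$$
\item[$\bullet$] {\em Continuity.} For all $X$ and $m\geq 0$ there is an $n\geq 0$ such that $Y^n=X^n$ implies
\begin{itemize}
\item[(i)] $F(Y)^m=F(X)^m$;
\item[(ii)] $\dom R_X^m\subseteq V(X^n)$, $\dom R_Y^m\subseteq V(Y^n)$ and $R_Y^m=R_X^m$.
\end{itemize}
\item[$\bullet$] {\em Boundedness.} There is a $b$ such that, for all $X$, each vertex of $F(X)$ lies in the disk of radius $b$ around some vertex in the image of $R_X$.
\end{itemize}
\end{definition}

\begin{definition}[Invertible, reversible]
A CGD $(F,R_\bullet)$ is \emph{invertible} if $F$ is a bijection of $\X$. It is \emph{reversible} if, in addition, $(F^{-1},S_\bullet)$ is a CGD for some $S_\bullet$.
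\end{definition}

\noindent {\em Radius.} In the definition of continuity, $n$ can always be increased. For $m=0$ it can also be chosen independently of $X$: the neighbourhoods $\{Y : Y^n=X^n\}$ cover $\X$, so we may keep finitely many of them and take the largest $n$. We call such a common value $r$ a \emph{radius} of the CGD. Thus $X^r=Y^r$ implies $R_X^0=R_Y^0$.

\medskip
\noindent {\em Origin and composition.} Shift-invariance with $u=v=\varepsilon$ gives $R_X(\varepsilon)=\varepsilon$. Shift-invariance also passes from two dynamics $(F,R_\bullet)$ and $(G,T_\bullet)$ to their \emph{composite}, which is $G\circ F$ with the vertex maps $T_{F(X)}\circ R_X$. Indeed, with $u'=R_X(u)$,
\begin{align*}
G(F(X_u))&=G(F(X)_{u'})=G(F(X))_{T_{F(X)}(u')},\\
T_{F(X)}(R_X(u.v))&=T_{F(X)}(u'.R_{X_u}(v))=T_{F(X)}(u').T_{F(X_u)}(R_{X_u}(v)).
\end{align*}

\noindent {\em Example: collapsing cycle.} This is a variant of the turtle dynamics of \cite{AMP}. Let $F$ exchange the unlabelled isolated vertex with an unlabelled cycle of $ab$-edges of some fixed length, with $R_X$ constantly $\varepsilon$ on these two graphs. Let $F$ and $R_X$ be the identity elsewhere. Each of the two graphs is isolated in $\X$ and equal to all its shifts, so this is an invertible CGD. It both merges and creates vertices.

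\section{Invertibility and almost-vertex-preservation}\label{sec:preserv}

We now show that such behaviour is confined to small graphs. Throughout this section and the next, $(F,R_\bullet)$ is an invertible CGD, $r$ is a radius for it, and
$$p=1+|\pi|+\cdots+|\pi|^{r+1}.$$
Every disk of radius $r$ has at most $p$ vertices. Let $k(X)=|R_X^{-1}(\varepsilon)|$ count the vertices of $X$ that are sent to the origin. Then $k(X)\geq 1$, and $k(X)$ depends only on $R_X^0$, hence only on $X^r$.

\begin{lemma}[Equal fibres]\label{lem:fibres}
Every nonempty fibre of $R_X$ has $k(X)$ elements. In particular, $k(X)$ divides $|X|$ when $X$ is finite.
\end{lemma}
\begin{proof}
Take $u,w\in X$ and a path $\alpha$ from $u$ to $w$. Suppose that $R_X(v)=R_X(u)$. Shift-invariance gives $F(X_v)=F(X_u)$, so $X_v=X_u$ by injectivity of $F$. Hence $\alpha$ can also be followed from $v$, and
$$R_X(v.\alpha)=R_X(v).R_{X_v}(\alpha)=R_X(u).R_{X_u}(\alpha)=R_X(w).$$
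Thus $v\mapsto v.\alpha$ sends the fibre containing $u$ into the fibre containing $w$. It is injective, because $\alpha$ can be retraced. Exchanging $u$ and $w$ shows that the two fibres have the same size. \qed
\end{proof}

\begin{lemma}[No merging]\label{lem:inj}
If $|X|>p$, then $R_X$ is injective.
\end{lemma}
\begin{proof}
Truncation gives graphs $Y$ and $Z$ with $|Y|=p$, $|Z|=p+1$ and $Y^r=Z^r=X^r$. By Lemma \ref{lem:fibres}, the number $k(X)=k(Y)=k(Z)$ divides both $p$ and $p+1$. So it equals $1$, and every nonempty fibre of $R_X$ is a singleton. \qed
\end{proof}

\begin{lemma}[Pigeonhole]\label{lem:perm}
For every integer $N\geq p$, the map $F$ permutes $\X_{\leq N}$.
\end{lemma}
\begin{proof}
If $|X|>N$, then $|F(X)|\geq|X|>N$ by Lemma \ref{lem:inj}. So the injection $F^{-1}$ maps the finite set $\X_{\leq N}$ into itself, and therefore onto itself. \qed
\end{proof}

\begin{theorem}[Invertible implies almost-vertex-preserving]\label{th:preserv}
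Let $(F,R_\bullet)$ be an invertible CGD, and let $p$ be as above. Then $R_X$ is bijective for every graph $X$, finite or infinite, with $|X|>p$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:inj}, only surjectivity remains.

\noindent $[$Finite graphs$]$. Lemma \ref{lem:perm} with $N=|X|$ gives $|F(X)|\leq|X|$, so the injection $R_X$ is onto.

\noindent $[$Infinite graphs$]$. Given $v'\in F(X)$, pick $m$ with $v'\in F(X)^m$, and let $n$ be given by continuity for $X$ and $m$. Truncation provides a finite $Y$ with $|Y|>p$ and $Y^n=X^n$. Since $R_Y$ is onto, the vertex $v'$ of $F(X)^m=F(Y)^m$ lies in the image of $R_Y^m=R_X^m$. \qed
\end{proof}

\section{Reversibility}\label{sec:rev}

Call a graph \emph{small} if it has at most $p$ vertices, and \emph{large} otherwise. Both classes are stable under shifts and, by Lemma \ref{lem:perm}, under $F$ and $F^{-1}$. We undo the dynamics by running it backwards on large graphs, and forwards on small ones.

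\begin{theorem}[Invertible implies reversible]\label{th:main}
Every invertible CGD $(F,R_\bullet)$ is reversible.
\end{theorem}
\begin{proof}
$[$Constructing $S_\bullet]$. For large $Y$, Theorem \ref{th:preserv} lets us set $S_Y=(R_{F^{-1}(Y)})^{-1}$. On the finite set of small graphs $F$ is a permutation, so there $F^{-1}$ coincides with the $j$-th iterate of $F$ for some $j\geq 1$. For small $Y$, let $S_Y$ be the vertex map at $Y$ of the composite of $j$ copies of $(F,R_\bullet)$. In both cases $S_Y$ maps $V(Y)$ to $V(F^{-1}(Y))$.

\smallskip
\noindent $[$Shift-invariance$]$. On small graphs, it is inherited from the composite. Let $Y=F(X)$ be large, with $u'\in Y$ and $v'\in Y_{u'}$. Put $u=S_Y(u')$. Then $Y_{u'}=F(X_u)$, that is, $F^{-1}(Y_{u'})=F^{-1}(Y)_{S_Y(u')}$. Put $v=S_{Y_{u'}}(v')$, so that $R_{X_u}(v)=v'$. Then $R_X(u.v)=u'.v'$, that is, $S_Y(u'.v')=S_Y(u').S_{Y_{u'}}(v')$.

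\smallskip
\noindent $[$Boundedness$]$. Either $S_Y$ is onto, or $F^{-1}(Y)$ has at most $p$ vertices. So $b=p$ works.

\smallskip
\noindent $[$Continuity$]$. Fix $Y$ and $m$. If $Y$ is small, then $n=p$ works, by isolation and because $Y^p=Y$. Suppose that $Y=F(X)$ is large. Choose, in this order:
\begin{itemize}
\item[$\bullet$] $\ell$ such that $R_X$ maps the finite set $V(X^m)$ into $V(Y^\ell)$;
\item[$\bullet$] $s\geq\max(m,p)$, given by continuity of $(F,R_\bullet)$ for $X$ and $\ell$;
\item[$\bullet$] $n\geq\ell$ such that $Z^n=Y^n$ implies $F^{-1}(Z)^s=X^s$.
\end{itemize}
The last choice is possible because a continuous bijection of a compact metric space has a continuous inverse. Now let $Z^n=Y^n$ and $W=F^{-1}(Z)$, so that $W^s=X^s$. In particular $W^m=X^m$, which is (i). The graph $W$ is large, since otherwise isolation would give $X=W$. Moreover $R_W^\ell=R_X^\ell$, so $R_W$ and $R_X$ restrict to one and the same injection
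$$V(X^m)\longrightarrow V(Y^\ell)\subseteq V(Y^n).$$
By construction, $S_Z^m$ and $S_Y^m$ are both the inverse of this injection, defined on its image. This is (ii). \qed
\end{proof}

\section{Conclusion}

\noindent {\em Summary of results.} We have reproved that an invertible CGD preserves the vertices of all large graphs and has a CGD for its inverse. The argument gives a little more than these statements. First, the threshold $p$ is an explicit function of $|\pi|$ and of a radius of $F$, whereas the proof in \cite{AMP} appeals to the uniform continuity of $F^{-1}$ and provides no bound. Second, the boundedness of $(F,R_\bullet)$ was never used. By Theorem \ref{th:preserv} and Lemma \ref{lem:perm}, it is therefore automatic for a shift-invariant, continuous dynamics with $F$ bijective.

\medskip
\noindent {\em Future work.} Arrighi, Durbec and Emmanuel \cite{ADE} conjecture that Theorem \ref{th:main} extends to CGD defined only over a graph subshift, that is, a set of graphs given by forbidden patterns. The only graphs that our proofs construct are shifts, images, preimages and truncations. So both theorems hold, with the same proofs, over any closed, shift-stable subset of $\X$ that contains the truncations of its members. Trees and totally labelled graphs are two examples. For subshifts that are not stable under truncation, our argument leaves the conjecture open.

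\begin{thebibliography}{9}

\bibitem{AD}
P.~Arrighi and G.~Dowek.
Causal graph dynamics.
{\em Information and Computation}, 223:78--93, 2013. arXiv:1202.1098.

\bibitem{ADE}
P.~Arrighi, A.~Durbec, and A.~Emmanuel.
Size-varying reversible causal graph dynamics.
arXiv:1805.10330.

\bibitem{AMN}
P.~Arrighi, S.~Martiel, and V.~Nesme.
Generalized Cayley graphs and cellular automata over them.
arXiv:1212.0027.

\bibitem{AMPconf}
P.~Arrighi, S.~Martiel, and S.~Perdrix.
Reversible causal graph dynamics.
In {\em Reversible Computation (RC 2016)}, LNCS 9720. Springer, 2016.

\bibitem{AMP}
P.~Arrighi, S.~Martiel, and S.~Perdrix.
Reversible causal graph dynamics: invertibility, vertex-preservation, block representation.
arXiv:1502.04368.

\bibitem{CSC}
T.~Ceccherini-Silberstein and M.~Coornaert.
{\em Cellular Automata and Groups}.
Springer, 2010.

\bibitem{Hedlund}
G.~A. Hedlund.
Endomorphisms and automorphisms of the shift dynamical system.
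{\em Mathematical Systems Theory}, 3:320--375, 1969.

\end{thebibliography}

\end{document}
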